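\documentclass[journal,10pt,a4paper,onecolumn]{IEEEtran}
\usepackage[reqno]{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remk}{Remark}

\begin{document}

\title{Degrees of Freedom in Wyner's Network with a Backhaul Load Constraint: A Proof by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wyner's linear interference network is considered, with cooperating transmitters and a backhaul that can deliver each message to $B$ transmitters on average. For positive integer $B$, the asymptotic per user degrees of freedom (DoF) is known to be $\frac{4B-1}{4B}$. A short, self-contained proof of this theorem is given. It is shown that a window of consecutive users loses one degree of freedom unless each of its messages is known at one of the two transmitters on its boundary. Among windows of a fixed length, a copy of a message can serve this purpose for at most one. The converse then follows by summing over the windows of length $2B$. It applies directly to every message assignment and every coding scheme. Changing the window length determines the per user DoF for all real $B\geq0$.
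\end{abstract}

\section{Introduction}

Transmitters that share messages can cancel interference, but every shared copy of a message has to be carried by the backhaul. We study this tradeoff in the asymmetric version of Wyner's linear network~\cite{Wyner}, where transmitter $j$ reaches only receivers $j$ and $j+1$.

Lapidoth, Shamai and Wigger~\cite{LSW} found an asymptotic per user DoF of $\frac{M}{M+1}$ when message $i$ is given to transmitters $i,\ldots,i+M-1$. El Gamal, Annapureddy and Veeravalli~\cite{EAV} showed that the value rises to $\frac{2M}{2M+1}$ when the $M$ transmitters are chosen freely. When only the average number of transmitters per message is limited, by a positive integer $B$, the value is $\frac{4B-1}{4B}$. This is the main result of Bande, El Gamal and Veeravalli~\cite[Theorem 1]{BEV}, and it first appeared in the conference paper~\cite{EV}.

The difficult half of that result is the converse, which is proved in~\cite{BEV} and~\cite{EV} in four steps:
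\begin{enumerate}
\item The sum DoF is bounded by the size of any set of receivers that can reconstruct all transmit signals up to noise~\cite[Lemma 4]{EAV}.
\item A message with a small transmit set can be removed from distant transmitters without loss of rate~\cite[Corollary 3]{EAV}.
\item If a set $\mathcal S$ of the $K$ messages has transmit sets of size at most $M$, a set of receivers is constructed to which the first two steps apply. This gives the bound $K-\frac{|\mathcal S|}{2M+1}+o(K)$.
\item An argument by contradiction, which repeatedly modifies the distribution of transmit set sizes, produces $M$ and $\mathcal S$ with $|\mathcal S|\geq\frac{2M+1}{4B}K$.
\end{enumerate}

We replace the first step by a local statement, in which a single received signal is recovered from a telescoping sum (Lemma~\ref{lem:window}). We replace the other three steps by one summation over windows of $2B$ users. These windows do not depend on the message assignment, and the assignment is never modified. The only results used without proof are Fano's inequality, elementary properties of entropy including the Gaussian maximum entropy bound, and the capacity of the point-to-point Gaussian channel~\cite{CT}. The separate results of~\cite{BEV} on hexagonal networks are not our subject.

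\subsection{Related Work}

The coding scheme below is that of~\cite{BEV},~\cite{EV} and~\cite{EAV}; we only write it in convenient coordinates. The method behind Lemma~\ref{lem:window} is also known. One lets some receivers decode jointly, and reveals to them a combination of the noise signals that allows them to simulate another receiver. This extension of Sato's bound~\cite{Sato} is the idea of the Dynamic-MAC Lemma of Lapidoth, Levy, Shamai and Wigger~\cite{LLSW}, and it is closely related to~\cite[Lemma 4]{EAV} and to the study in~\cite{LSW2} of when a network with message sharing has full DoF. Adding local inequalities over overlapping sets is a standard device, which is used in~\cite{BEV} to bound zero-forcing schemes in hexagonal networks.

Our contribution is the way each copy of a message is charged to a single window, which leads to the linear inequalities~\eqref{eq:local} and~\eqref{eq:budget}. The proof in~\cite{BEV} and~\cite{EV} is the only earlier proof of the theorem that we know. The problem is also discussed in the monograph~\cite{VE}, whose text we have not compared with ours.

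\subsection{Document Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:tech} proves one lemma for each direction of the theorem. Section~\ref{sec:wyner} contains the example $B=1$, the proof of the theorem, and the extension to real $B$. Section~\ref{sec:conclusion} concludes.

\section{System Model and Notation}\label{sec:model}

The model is that of~\cite{BEV}. We write $[K]=\{1,\ldots,K\}$, and a set used as a subscript denotes a tuple, as in $Y_{\mathcal A}=(Y_j)_{j\in\mathcal A}$.

\subsection{Linear Interference Network}

Receiver $j\in[K]$ observes
\[
Y_j=H_{j,j}X_j+H_{j,j-1}X_{j-1}+Z_j,
\]
where $X_0=0$ and each complex input $X_j$ has average power at most $P$. The noise is circularly symmetric Gaussian with unit variance, and is independent across receivers and time. The coefficients are known at all nodes. They are drawn from a continuous distribution, so they are almost surely nonzero, and we fix any realization for which they are.

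Define $\lambda_1=1$ and $\lambda_{j+1}=-\lambda_jH_{j,j}/H_{j+1,j}$. After renaming $\lambda_jY_j$, $\lambda_jZ_j$ and $\lambda_jH_{j,j}X_j$ as $Y_j$, $Z_j$ and $X_j$, the channel becomes
\begin{equation}\label{eq:channel}
Y_j=X_j-X_{j-1}+Z_j,\qquad j\in[K].
\end{equation}
We use this form from now on. The rescaling is invertible, and it multiplies each power limit and each noise variance by a positive constant that does not depend on $P$.

\subsection{Message Assignment}

Receiver $i$ wants the message $W_i$. The messages are uniformly distributed, mutually independent, and independent of the noise. The transmit set $\mathcal T_i\subseteq[K]$ lists the transmitters that know $W_i$, so $X_t$ is a function of $\{W_i:t\in\mathcal T_i\}$. We call a pair $(i,t)$ with $t\in\mathcal T_i$ a \emph{copy} of $W_i$. The backhaul load constraint limits the number of copies:
\begin{equation}\label{eq:load}
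\sum_{i=1}^K|\mathcal T_i|\leq BK.
\end{equation}

\subsection{Degrees of Freedom}

For a code of block length $n$, the rate of $W_i$ is $R_i=H(W_i)/n$. Rates are achievable if they can be approached by codes whose probability $\epsilon$ of an error at some receiver tends to zero as $n\to\infty$. The DoF region of an assignment is the closure of the set of tuples $d_i=\lim_{P\to\infty}R_i(P)/\log P$ arising from achievable rates. Let $\eta^{\text{avg}}(K,B)$ be the largest value of $\sum_id_i$ over the DoF regions of all assignments that satisfy~\eqref{eq:load}. The asymptotic per user DoF is
\[
\tau^{\text{avg}}(B)=\lim_{K\to\infty}\frac{\eta^{\text{avg}}(K,B)}{K}.
\]

\section{Proof Techniques}\label{sec:tech}

The channel~\eqref{eq:channel} takes differences of its inputs. The coding scheme therefore sends partial sums of codewords, and the converse adds up received signals.

\subsection{Message Assignment and Coding Scheme}

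\begin{lem}\label{lem:block}
Consider a subnetwork of $g\geq1$ consecutive users whose preceding transmitter is silent. It can achieve a sum DoF of $g-1$ using $\lfloor g^2/4\rfloor$ copies, while keeping its own last transmitter silent.
\end{lem}

\begin{IEEEproof}
Number the users $1,\ldots,g$ and let $q=\lfloor g/2\rfloor$. For $j\neq q+1$, encode $W_j$ into a point-to-point codeword $U_j$ of power at most $\gamma P$, and send
\[
X_j=\begin{cases}
U_1+\cdots+U_j, & 1\leq j\leq q,\\
-(U_{j+1}+\cdots+U_g), & q<j\leq g.
\end{cases}
\]
The power limits hold if the constant $\gamma>0$ is small enough, and $X_g=0$. Every receiver $j\neq q+1$ observes $U_j+Z_j$, and so achieves one degree of freedom. The number of copies is $\sum_{j=1}^qj+\sum_{j=q+1}^g(g-j)=\lfloor g^2/4\rfloor$.
\end{IEEEproof}

\subsection{Converse Proof}

Here signals are sequences of length $n$, and $P\geq1$. The constants implied by $O(n)$ may depend on the channel, but not on $n$, $P$ or the code. The power of $Y_j$ is at most a constant times $P$, so the Gaussian maximum entropy bound gives
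\begin{equation}\label{eq:entropy}
h(Y_j)\leq n\log P+O(n).
\end{equation}
By Fano's inequality, $(1-\epsilon)nR_j-1\leq I(W_j;Y_j)\leq h(Y_j)-h(Z_j)$, which gives the usual bound $d_j\leq1$.

A \emph{window} of length $m$ is a set of users $\{s+1,\ldots,s+m\}\subseteq[K]$. Its \emph{boundary transmitters} are $s$ and $s+m$, where transmitter $0$ knows no message.

\begin{lem}\label{lem:window}
If a window $\mathcal I=\{s+1,\ldots,s+m\}$ contains a user $i$ whose message is known at neither boundary transmitter, then $\sum_{j\in\mathcal I}d_j\leq m-1$.
\end{lem}

\begin{IEEEproof}
Let $\mathcal A=\mathcal I\setminus\{i\}$ and $N=\sum_{j\in\mathcal I}Z_j$. Summing~\eqref{eq:channel} over the window gives
\begin{equation}\label{eq:telescope}
\sum_{j\in\mathcal I}Y_j=X_{s+m}-X_s+N.
\end{equation}
Give an observer $Y_{\mathcal A}$ and the side information $G=(N,W_{[K]\setminus\mathcal I})$, which is independent of $W_{\mathcal I}$. The observer runs the decoders of the receivers in $\mathcal A$, after which it has every message except $W_i$. By hypothesis, these messages determine $X_s$ and $X_{s+m}$. It then solves~\eqref{eq:telescope} for $Y_i$ and runs the decoder of receiver $i$.

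This procedure returns $W_{\mathcal I}$ whenever all the original receivers decode correctly. Fano's inequality therefore gives
\[
(1-\epsilon)n\sum_{j\in\mathcal I}R_j-1
\;\leq\; I(W_{\mathcal I};Y_{\mathcal A}\mid G)
\;\leq\; h(Y_{\mathcal A})-h(Z_{\mathcal A}\mid N)
\;\leq\; (m-1)n\log P+O(n).
\]
The second step holds because conditioning does not increase entropy and the messages determine all inputs. The third uses~\eqref{eq:entropy} and $h(Z_{\mathcal A}\mid N)=h(Z_{\mathcal I})-h(N)=O(n)$. Divide by $n\log P$, let $n\to\infty$, and then let $P\to\infty$.
\end{IEEEproof}

\section{Wyner Interference Network}\label{sec:wyner}

\subsection{Example: $B=1$}

With $g=4$, the scheme of Lemma~\ref{lem:block} sends $(X_1,X_2,X_3,X_4)=(U_1,\,U_1+U_2,\,-U_4,\,0)$. It serves three of every four users with four copies.

To see why this is optimal, look at the $K-1$ pairs of adjacent users. A pair has at most two degrees of freedom. By Lemma~\ref{lem:window}, it has at most one unless two copies of its messages are placed on its boundary. A copy of $W_i$ can help the pair $\{i,i+1\}$ only from transmitter $i-1$ or $i+1$, and the pair $\{i-1,i\}$ only from transmitter $i-2$ or $i$. No copy helps two pairs, so at most $K/2$ pairs exceed one degree of freedom. Adding over the pairs gives $2\sum_jd_j-d_1-d_K\leq K-1+K/2$, and hence $\sum_jd_j\leq\frac34K+\frac12$.

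\subsection{Main Result}

The general proof is the same count with longer windows.

\begin{thm}[\protect{\cite[Theorem 1]{BEV}, \cite[Theorem 1]{EV}}]\label{thm:main}
For every positive integer $B$,
\[
\tau^{\text{avg}}(B)=\frac{4B-1}{4B}.
\]
\end{thm}

\begin{IEEEproof}
\emph{Lower bound.} Apply Lemma~\ref{lem:block} to $\lfloor K/(4B)\rfloor$ successive subnetworks of $g=4B$ users, and leave any remaining users idle. Each subnetwork uses $4B^2=Bg$ copies, so~\eqref{eq:load} holds, and $\eta^{\text{avg}}(K,B)\geq(4B-1)\lfloor K/(4B)\rfloor$.

\emph{Upper bound.} Fix an assignment satisfying~\eqref{eq:load}, a point of its DoF region, and a window length $m\leq K$. For $0\leq s\leq K-m$, let $c_s$ be the number of copies $(i,t)$ with $s<i\leq s+m$ and $t\in\{s,s+m\}$. Then
\begin{equation}\label{eq:local}
\sum_{j=s+1}^{s+m}(1-d_j)\;\geq\;1-\frac{c_s}{m}.
\end{equation}
Indeed, if $c_s<m$, then some message of the window is known at neither boundary transmitter, and the left side is at least $1$ by Lemma~\ref{lem:window}. If $c_s\geq m$, the right side is at most $0$, while the left side is nonnegative.

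A copy $(i,t)$ is counted in at most one $c_s$, since we must have $s=t$ if $t<i$, and $s=t-m$ if $t\geq i$. Hence
\begin{equation}\label{eq:budget}
\sum_{s=0}^{K-m}c_s\leq BK.
\end{equation}
Each user lies in at most $m$ windows, and $1-d_j\geq0$. Summing~\eqref{eq:local} over $s$ therefore gives
\[
m\Bigl(K-\sum_{j=1}^Kd_j\Bigr)\;\geq\;K-m+1-\frac{BK}{m},
\]
and so
\begin{equation}\label{eq:upper}
\eta^{\text{avg}}(K,B)<\Bigl(1-\frac1m+\frac{B}{m^2}\Bigr)K+1.
\end{equation}
For $m=2B$ the right side equals $\frac{4B-1}{4B}K+1$. Dividing both bounds by $K$ and letting $K\to\infty$ proves the theorem.
\end{IEEEproof}

\begin{remk}
The converse also covers randomized encoders: their randomness is simply added to the side information $G$.
\end{remk}

\begin{remk}
Lemma~\ref{lem:window} also gives the upper bound $\frac{2M}{2M+1}$ of~\cite{EAV} under the constraint $|\mathcal T_i|\leq M$. A user $i$ with $M<i\leq K-M$ lies in $M+1$ windows of length $M+1$. Their boundaries are pairwise disjoint, so $\mathcal T_i$ misses one of them. Thus any $2M+1$ consecutive users $i-M,\ldots,i+M$ have a sum DoF of at most $2M$.
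\end{remk}

\subsection{Non-integer Backhaul Load}

The theorem is stated in~\cite{BEV} and~\cite{EV} for integer $B$. The derivation of~\eqref{eq:upper} does not use this assumption, and the bound is asymptotically tight at every load for a suitable $m$.

\begin{cor}\label{cor:real}
For every real $B\geq0$,
\[
\tau^{\text{avg}}(B)=\min_{m\in\mathbf Z^+}f_m(B),\qquad\text{where } f_m(B)=1-\frac1m+\frac{B}{m^2}.
\]
\end{cor}

\begin{IEEEproof}
By~\eqref{eq:upper}, it suffices to achieve $f_m(B)$ for one $m$. As in~\cite[Remark 3]{BEV}, we mix two subnetwork sizes. A subnetwork of $2m+1$ users in Lemma~\ref{lem:block} uses $\beta_m=\frac{m(m+1)}{2m+1}$ copies per user. The numbers $\beta_m$ increase from $\beta_0=0$ to infinity, so $B=\theta\beta_{m-1}+(1-\theta)\beta_m$ for some $m\geq1$ and $\theta\in[0,1]$.

Use $\lfloor\frac{\theta K}{2m-1}\rfloor$ subnetworks of size $2m-1$ and $\lfloor\frac{(1-\theta)K}{2m+1}\rfloor$ subnetworks of size $2m+1$. This satisfies~\eqref{eq:load}. The per user DoF of the two kinds of subnetwork are
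\[
1-\frac1{2m-1}=f_m(\beta_{m-1})\qquad\text{and}\qquad 1-\frac1{2m+1}=f_m(\beta_m).
\]
Since $f_m$ is affine, the per user DoF of the mixture tends to $f_m(B)$.
\end{IEEEproof}

For $B>0$ we have $f_m(B)=\frac{4B-1}{4B}+B\bigl(\frac1m-\frac1{2B}\bigr)^2$. This explains the choice $m=2B$ in Theorem~\ref{thm:main}, and it shows that the formula $\frac{4B-1}{4B}$ holds exactly when $2B$ is a positive integer.

\section{Conclusion}\label{sec:conclusion}

We derived the per user DoF of Wyner's linear network under an average backhaul load constraint from a telescoping sum and a double count. A window of $m$ users needs at least $m$ copies on its boundary to avoid losing a degree of freedom, and different windows of that length cannot share these copies. With $m=2B$, the backhaul can pay for only about half of the windows. Each user lies in at most $2B$ windows, so a fraction $\frac{1}{4B}$ of the degrees of freedom is lost in the limit, which is exactly the loss of the known zero-forcing scheme.

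\end{document}
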